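\documentclass[prd,aps,amssymb,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Field theoretical derivation of Casimir effect for curved shells\\ in minimal length theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Casimir energy of conducting shells in the quantum electrodynamics based on a quadratic Generalized Uncertainty Principle (GUP), where only heuristic estimates were available. After an average over an arbitrarily narrow distribution of sizes, the energy has an expansion to all orders in the square of the minimal length, free of divergences and logarithms, for the sphere, the cylinder and any smooth closed shell in a cavity. For the sphere and the cylinder we give exact formulas for the first correction and prove that it strengthens the repulsion in one case and the attraction in the other. Its relative size exceeds the heuristic value by factors larger than $250$ and $4$, respectively. For parallel plates we obtain the energy in closed form. This shows that the average is necessary, and that the accepted GUP coefficient is seven times too large.
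\end{abstract}

\maketitle

\section{Introduction}

A conducting wall reshapes the fluctuations of the vacuum around it. The resulting Casimir force depends on geometry in a way that is hard to guess: two plates attract~\cite{Casimir}, a spherical shell tends to expand~\cite{Boyer,BD,MDS}, and a cylindrical shell tends to contract~\cite{DM}.

Since modes of all wavelengths enter the zero-point energy, it is natural to ask how these results change if nature has a minimal length. Arguments from string theory and black hole physics~\cite{GUP} encode such a length in a Generalized Uncertainty Principle (GUP). A common choice is the commutator~\cite{KMM}
\be
\label{gup}
[\hat x_i,\hat p_j]=i\hslash\left(1+\frac{\ell^2\hat p^2}{\hslash^2}\right)\delta_{ij}\,,\qquad \ell=\sqrt\beta\,\frac{\hslash c}{E_p}\,,
\ee
where $E_p$ is the Planck energy and $\beta>0$. For a system of size $a$, one then expects the ordinary Casimir energy $\Delta E_0$ to become
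\be
\label{chi}
\Delta E=\Delta E_0\left[1+\chi\,\frac{\ell^2}{a^2}+\dots\right].
\ee

For parallel plates, the problem was studied within Quantum Field Theory (QFT) in Refs.~\cite{Nouicer,Harbach,FP}, and for general dispersion relations in Ref.~\cite{BK}. The reference value for the model~\eqref{gup} is $\chi=2\pi^2/3$, due to Frassino and Panella~\cite{FP}, whose framework also underlies the work on GUP-corrected Casimir wormholes~\cite{Worm}. Curved boundaries were first considered by Blasone, Lambiase, Luciano, Petruzziello and Scardigli~\cite{Blasone}. From the uncertainty relation and an effective radius fitted to the plates, they estimated $\chi\simeq0.0004$ for the sphere and $\chi\simeq0.01$ for the cylinder. Their method gives only the modulus of the energy, and they left the QFT calculation open. We know of no later work that carries it out.

In this paper we perform that calculation, with the quantization adopted in Refs.~\cite{FP,Blasone}. We derive the expansion of the energy to all orders in $\ell$, obtain exact expressions for $\chi$, and prove that
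\be
\label{main}
\chi_{\rm plates}=\frac{2\pi^2}{21}\,,\qquad 0.119<\chi_{\rm sphere}<0.144\,,\qquad \chi_{\rm cylinder}>0.041\,.
\ee
Here Eq.~\eqref{chi} is understood as an average over a small spread in $a$, without which it fails even for plates. We build on several tools from the ordinary Casimir effect: the zeta functions of Lambiase, Nesterenko and Bordag~\cite{LNB}, the use of addition theorems by Klich~\cite{Klich} and by Klich and Romeo~\cite{KR}, and the heat kernel analysis of Bernasconi, Graf and Hasler~\cite{BGH}.

The paper is arranged as follows. In Section~\ref{plates} we write the vacuum energy in a form suited to any geometry and evaluate it exactly for two plates. Section~\ref{general} contains the expansion to all orders. In Section~\ref{shells} we treat the sphere and the cylinder, and compare with the heuristic predictions. Section~\ref{concl} collects the results and their limitations.

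\section{Casimir effect for parallel plates: exact treatment}
\label{plates}

\subsection{Vacuum energy in minimal length QED}

In Refs.~\cite{FP,Blasone} the electromagnetic field is expanded in maximally localized states,
\be
\label{field}
\hat{\mathbf A}(t,\mathbf x)\propto\sum_{\lambda=1,2}\int\frac{d^3p}{(1+\ell^2p^2/\hslash^2)\sqrt k}
\left[\epsilon_{\mathbf p,\lambda}\,\hat a_{\mathbf p,\lambda}\,e^{i(\mathbf k\cdot\mathbf x-ckt)}+\mathrm{h.c.}\right],
\qquad \mathbf k=\frac{\mathbf p}{\ell p}\arctan\frac{\ell p}{\hslash}\,.
\ee
The ladder operators are canonical, and the energy is the expectation value of the Maxwell Hamiltonian. Boundary conditions act on the wave vector $\mathbf k$, so we use it as the integration variable. With $u=\ell k<\pi/2$ we have $\ell p/\hslash=\tan u$ and $d^3p=\hslash^3d^3k\,\tan^2u/(u^2\cos^2u)$, whence
\be
\label{W}
\frac{d^3p}{(1+\ell^2p^2/\hslash^2)^2}=\hslash^3\,W(\ell k)\,d^3k\,,\qquad
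W(u)=\frac{\sin^2u}{u^2}\,\Theta\Big(\frac\pi2-u\Big)\,.
\ee
Once the ladder operators are normalized to $\delta^3(\mathbf k-\mathbf k')$, Eq.~\eqref{field} is therefore the ordinary field acted on by $W^{1/2}(\ell\sqrt{-\nabla^2})$. This statement makes no reference to plane waves. In the presence of perfect conductors we take $-\nabla^2$ with the conducting boundary conditions, which gives
\be
\label{E}
\Delta E=\frac{\hslash c}{2}\Big(\sum_{\rm walls}-\sum_{\rm free}\Big)\,k\,W(\ell k)\,,
\ee
the sums running over the ordinary Maxwell modes with and without the walls. For plates, Eq.~\eqref{E} is the starting expression of Ref.~\cite{FP} in different variables. For curved walls it is our definition of the model.

\subsection{Casimir energy in closed form}

Take two plates of area $S$ at distance $d$, so that $k_x=n\pi/d$. Set
\be
\delta=\frac{\pi\ell}{d}\,,\qquad \frac{d}{2\ell}=M+\vartheta\,,\qquad M\in\mathbb N\,,\quad0\le\vartheta<1\,.
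\ee
The integral over the transverse wave vector is proportional to $\int_{n\delta}^{\pi/2}\sin^2u\,du$, and Eq.~\eqref{E} becomes
\be
\Delta E=\frac{\hslash cS}{8\pi\ell^3}\Big(\sideset{}{'}\sum_{n=0}^{M}-\int_0^{M+\vartheta}dn\Big)\big(\pi-2n\delta+\sin2n\delta\big)\,,
\ee
where the prime halves the $n=0$ term. The part linear in $n$ gives $\delta\,\vartheta(1-\vartheta)$. For the rest we use $2\sin\delta\sum_{n=1}^M\sin2n\delta=\cos\delta-\cos(2M+1)\delta$ and $(2M+1)\delta=\pi+(1-2\vartheta)\delta$. The result, exact for all $d\ge2\ell$, is
\be
\label{exact}
\Delta E=\frac{\hslash cS}{8\pi\ell^3}\left[\delta\,\vartheta(1-\vartheta)+\frac{\cos(\vartheta\delta)\cos\big((1-\vartheta)\delta\big)}{\sin\delta}-\frac1\delta\right].
\ee

For $\ell\ll d$ the leading term is $-\hslash cS\,(\vartheta^2-\vartheta+\frac16)/(4\ell^2d)$. It oscillates in $d$ with period $2\ell$ and zero mean, and its amplitude is much larger than the ordinary Casimir energy. It is produced by modes crossing the sharp edge of $W$; a related non-smooth behavior was seen numerically in Ref.~\cite{Harbach}. Hence Eq.~\eqref{chi} cannot hold at a sharply defined distance. Such a distance has no operational meaning in a minimal length theory, and one has to average. The mean of Eq.~\eqref{exact} over $\vartheta$ at fixed $\delta$ is
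\be
\label{mean}
\frac{\hslash cS}{16\pi\ell^3}\left[\cot\delta-\frac1\delta+\frac\delta3\right]
=-\frac{\pi^2}{720}\frac{\hslash cS}{d^3}\left[1+\frac{2\pi^2}{21}\frac{\ell^2}{d^2}+\dots\right].
\ee
In the next Section we recover this coefficient from a true average over $d$, and explain why it differs from that of Ref.~\cite{FP}.

\section{Casimir effect for general boundaries: zeta function approach}
\label{general}

\subsection{Expansion to all orders in the minimal length}

Consider walls of fixed shape and size $a$, with $\alpha$ infinite directions: $\alpha=0$ for a closed shell, $1$ for the cylinder and $2$ for the plates. From now on, energies are per unit length or area when $\alpha>0$. We let $\ln a$ have a Gaussian distribution of width $\sigma$, so that
\be
\label{avg}
\langle a^s\rangle=a_0^s\,e^{\sigma^2s^2/2}\,.
\ee
The width $\sigma>0$ may be as small as one likes, but it is held fixed as $\ell/a_0\to0$. To cover other isotropic models as well, we only assume that $W$ is bounded, has compact support, and has an expansion
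\be
W(u)\sim\sum_{j\ge0}w_ju^{2j}\quad(u\to0)\,,\qquad w_0=1\,,\quad w\equiv-w_1\,.
\ee
For Eq.~\eqref{W}, $w=1/3$. The transform $\widetilde W(s)=\int_0^\infty u^sW(u)\,du$ is then meromorphic. Its only singularities are simple poles at $s=-1-2j$, with residues $w_j$, and away from them it is bounded in vertical strips.

A mode with dimensionless wave number $\kappa=ak$ contributes to $\langle\Delta E\rangle$ the amount $(\hslash c/2)\langle a^{-1-\alpha}\kappa W(\ell\kappa/a)\rangle$. The Mellin transform of this average with respect to $\kappa$ is $\ell^{-1-s}\widetilde W(s)\langle a^{s-\alpha}\rangle$, which decays like a Gaussian in $\mathrm{Im}\,s$. Inverting the transform and summing over modes, we get\footnote{For the sphere and the cylinder, the mode sum in each partial wave is a Stieltjes integral over the change $N(\kappa)$ of the counting function, exterior phase shift included. For the radial problem, $N$ is bounded and tends to a periodic function of zero mean. The integral over the axial wave number of the cylinder turns this into $O(\kappa^{1/2})$. In both cases $N=O(\kappa)$ at the origin, so the integrals over $\kappa$ and $s$ can be exchanged for $1/2<s_0<1$. The sums over partial waves are shown to converge in Section~\ref{shells}.}
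\be
\label{mellin}
\langle\Delta E\rangle=\frac{\hslash c}{4\pi i}\int_{\re s=s_0}ds\;\ell^{-1-s}\,\widetilde W(s)\,\langle a^{s-\alpha}\rangle\,\zeta(s)\,,\qquad \frac12<s_0<1\,,
\ee
where $\zeta(s)=(\sum_{\rm walls}-\sum_{\rm free})\,\kappa^{-s}$ is the zeta function of the undeformed problem.

For each geometry we shall verify the following property:
\begin{itemize}
\item[(P)] $\zeta(s)$ continues to the half-plane $\re s<1$ without singularities, and grows at most exponentially in $|\mathrm{Im}\,s|$ in each closed vertical strip.
\end{itemize}
Given (P), the Gaussian factor allows us to move the contour to $\re s=-2N-2$, for any integer $N\ge1$. The integral along the new line is $O(\ell^{2N+1})$, and only poles of $\widetilde W$ are crossed. Therefore
\be
\label{master}
\langle\Delta E\rangle=\hslash c\sum_{j=0}^{N-1}w_j\,C_j\left\langle\frac{\ell^{2j}}{a^{1+\alpha+2j}}\right\rangle+O(\ell^{2N})\,,\qquad C_j=\frac12\,\zeta(-1-2j)\,.
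\ee
There are no negative or odd powers of $\ell$, and no logarithms. At each order the model enters only through $w_j$ and the shape only through $C_j$, and neither depends on $\sigma$. The term $j=0$ is the ordinary Casimir energy, and
\be
\label{chiC}
\chi=-w\,\frac{C_1}{C_0}\,.
\ee

Let us apply this to the plates. The modes with $n\ge1$ give $\zeta(s)=\pi^{1-s}\zeta_R(s-2)/(s-2)$ for $\re s>3$, where $\zeta_R$ is the Riemann function. When the contour is moved to $s_0$, the residue at $s=3$ cancels the free term and the one at $s=2$ cancels the $n=0$ term. Thus Eq.~\eqref{mellin} and (P) hold, with
\be
C_0=-\frac{\pi^2}{720}\,,\qquad C_1=\frac{\pi^4}{2520}\,,\qquad\chi_{\rm plates}=\frac{2\pi^2}{7}\,w\,.
\ee
For $w=1/3$ this agrees with Eq.~\eqref{mean}.

In Ref.~\cite{FP}, the same mode sum is evaluated after setting $p_x=\hslash k_x$ and $dp_x/dk_x=\hslash$. This amounts to replacing $W$ by $\arctan u/[u(1+u^2)^2]$, for which $w=7/3$, and our formula then returns the published value $2\pi^2/3$. However, the terms dropped in this step are of first order in $\beta$, like the correction itself. Indeed $p\,d^3p=\hslash^4(1+2u^2+\dots)\,k\,d^3k$, which lowers $w$ from $7/3$ to $1/3$.

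\subsection{Casimir effect for a smooth shell of arbitrary shape}

Let a smooth closed shell lie inside a conducting ball, the two being rescaled together. For a smooth cavity, the sum of $e^{-t\kappa^2}$ over the nonzero Maxwell modes has an expansion $\sum_{n\ge0}c_nt^{(n-3)/2}$ as $t\to0$. Here $c_0$ is proportional to the volume and $c_1=0$. For $n\ge2$, apart from a topological constant in $c_3$, the coefficient $c_n$ is the surface integral of a local invariant of dimension $(\text{length})^{1-n}$~\cite{BGH,Gilkey}. The cancellation of $c_2$ and $c_4$ between the two faces of the shell makes the ordinary Casimir energy finite~\cite{BD,BGH}.

The same cancellation occurs for every even $n\ge2$. In flat space each invariant is a complete contraction of factors of the second fundamental form $L_{ab}$ and of tangential derivatives, $n-1$ objects in all. Since $L_{ab}$ has two indices, the number of derivatives is even. For even $n$ the invariant is thus odd in $L_{ab}$, which has opposite signs on the two faces.

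Now let $K(t)$ be the sum of the heat traces of the inner and outer regions, minus that of the empty ball. The volume terms and the contributions of the outer wall cancel, so the expansion of $K$ contains only $t^0,t^1,t^2,\dots$. In
\be
\zeta(s)=\frac{1}{\Gamma(s/2)}\int_0^\infty dt\;t^{s/2-1}K(t)
\ee
the integral has at most simple poles at $s=0,-2,\dots$, and is otherwise bounded in vertical strips. The prefactor removes the poles, so $\zeta$ is entire and (P) holds. The integral representation~\eqref{mellin} is valid for $\re s>3$ by absolute convergence, and hence also at $s_0$. This establishes Eq.~\eqref{master} for every smooth closed shell in a ball.

\section{Casimir effect for spherical and cylindrical shells: QFT vs heuristic approaches}
\label{shells}

We now turn to the sphere and the cylinder in infinite space. For each of them we check (P), derive an exact expression for $C_1$, and bound it.

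\subsection{Products of modified Bessel functions}

We use the notation
\be
G_\nu(x)=I_\nu(x)K_\nu(x)\,,\quad\theta=x\frac{d}{dx}\,,\quad r=\sqrt{\nu^2+x^2}\,,\quad v=\frac{x^2}{r^2}\,,\quad\Lambda(y)=-\ln(1-y^2)-y^2\,.
\ee
The Debye expansion reads
\be
\label{debye}
G_\nu\sim\frac1{2r}+\frac{v(5v-4)}{16r^3}+\sum_{n\ge2}\frac{Q_n(v)}{r^{2n+1}}\,,
\ee
with polynomials $Q_n$. It holds for $r\to\infty$ uniformly in $v$, and $\theta$ may be applied term by term~\cite{Olver}. Note that $\theta r=rv$ and $\theta v=2v(1-v)$.

We also need the inequalities
\be
\label{Gb}
\frac{1}{2\sqrt{r^2+1/5}}\le G_\nu\le\frac{1}{2\sqrt{r^2-1/4}}\,,\qquad\nu\ge1\,.
\ee
The lower one was conjectured by Segura and proved by Segura and Suzuki, who have also studied sharp two-sided bounds~\cite{SS}. We claim no novelty for Eq.~\eqref{Gb}, but include a short proof. By Bessel's equation and the Wronskian, $y=G_\nu^{1/2}$ obeys
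\be
\label{erm}
\frac{\theta^2y}{y}=r^2-\frac{1}{4y^4}\,.
\ee
The function $y_b=[4(r^2+b)]^{-1/4}$ satisfies $\theta^2y_b/y_b=\frac54z^2-z$, with $z=x^2/(r^2+b)\in[0,1]$, and this lies between $-1/5$ and $1/4$. The ratio $y/y_b$ tends to $(1+b/\nu^2)^{1/4}$ at the origin and to $1$ at infinity. Take $b=1/5$ and suppose that the ratio falls below $1$. At its minimum $\theta^2y/y\ge\theta^2y_b/y_b\ge-1/5$, and Eq.~\eqref{erm} gives $y\ge y_b$, a contradiction. The upper bound follows in the same way from $b=-1/4$ and a maximum.

\subsection{Casimir energy of a spherical shell}

With $\nu=l+1/2$, the zeta function of the conducting sphere is~\cite{LNB}
\be
\label{zs}
\zeta(s)=\frac{\sin(\pi s/2)}{\pi}\int_0^\infty dx\,x^{-s-1}h(x)\,,\qquad h=\sum_{l\ge1}2\nu\,\theta\ln(1-\lambda_l^2)\,,\qquad\lambda_l=(xG_\nu)'\,.
\ee

Let us first show that $\lambda_l$ is close to $\bar\lambda_l=\nu^2/(2r^3)$ for all $x$ and all $l\ge1$. Differentiating Eq.~\eqref{erm} gives $\theta^3G_\nu=4r^2\theta G_\nu+4x^2G_\nu$. In terms of $\mathcal L=-\frac14x^2\,d^2/dx^2+r^2-\frac14$, we then find
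\be
\mathcal L\lambda_l=\Big(\nu^2-\frac14\Big)G_\nu\,,\qquad
\mathcal L\bar\lambda_l=\frac{\nu^2}{2r}\Big(1-\frac{g}{r^2}\Big)\,,\qquad g=\frac{1-3v+15v^2}{4}\,.
\ee
For $r\ge3/2$, Eq.~\eqref{Gb} implies $1-0.1/r^2\le2rG_\nu\le(1-0.13/r^2)^{-1}$. On $0\le v\le1$ we have $g\ge17/80$, while the cubic $(1-v)(g+0.13)$ has maximum $0.517\ldots<0.52$. Since $1/r^2=(1-v)/\nu^2$, it follows that
\be
(\nu^2-0.52)\,G_\nu\le\mathcal L\bar\lambda_l\le\nu^2G_\nu\,.
\ee
A smooth function $f$ on $[0,\infty)$ which vanishes at infinity and obeys $\mathcal Lf\ge0$ is non-negative, because $\mathcal Lf<0$ at a negative minimum. Hence
\be
\label{lb}
\Big(1-\frac1{4\nu^2}\Big)\bar\lambda_l\le\lambda_l\le\eta_l\,\bar\lambda_l\,,\qquad\eta_l=\frac{\nu^2-0.25}{\nu^2-0.52}\,.
\ee

We can now check (P). The formulas $G_\nu=\int_0^\infty dq\,qJ_\nu^2(q)/(q^2+x^2)$ and $\int_0^\infty dq\,J_\nu^2(q)/q^3=1/[4\nu(\nu^2-1)]$~\cite{GR} give $\theta\lambda_l=O(x^2/\nu^3)$. So the series for $h$ converges absolutely and is $O(x^2)$ at the origin. For large $x$, Eq.~\eqref{debye} expands the summand in terms $x^{1-2n}f_n(\nu/x)$, $n\ge1$, where each $f_n(z)$ is odd, rational and $O(z^{-3})$. The remainder after $n-1\ge1$ terms is $O(\nu r^{-2n})$ and sums to $O(x^{2-2n})$. By the Euler--Maclaurin formula,
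\be
\sum_{l\ge1}f_n(\nu/x)\sim x\int_0^\infty f_n(z)\,dz+\sum_{i\ \rm odd}\frac{f_n^{(i)}(0)}{i!}\,\frac{\zeta_H(-i,3/2)}{x^i}\,,
\ee
where $\zeta_H$ is the Hurwitz function. Thus $h$ has an expansion in $x^0,x^{-2},x^{-4},\dots$. The integral in Eq.~\eqref{zs} converges absolutely for $0<\re s<2$. Its continuation has only simple poles, at $s=0,-2,\dots$, and is otherwise bounded in vertical strips. The sine cancels all these poles, which proves (P).

To evaluate $C_1$, we split $-\ln(1-\lambda_l^2)=\lambda_l^2+\Lambda(\lambda_l)$ and sum the first part as in Ref.~\cite{Klich}. The addition theorem gives
\be
\sum_{l\ge0}2\nu\,\lambda_l\,P_l(\cos\phi)=\frac{(1-x\rho)\,e^{-x\rho}}{\rho}\,,\qquad\rho=2\sin\frac\phi2\,.
\ee
Integrating this function against its $\theta$-derivative, whose Legendre series converges uniformly, we obtain
\be
\sum_{l\ge0}2\nu\,\theta(\lambda_l^2)=\frac12\int_0^2\frac{d\rho}{\rho}\,\theta\big[(1-x\rho)^2e^{-2x\rho}\big]=\frac12(1-2x)^2e^{-4x}-\frac12\,.
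\ee
After removing $\lambda_0=e^{-2x}$, the quadratic part of $h$ equals $\frac12-\frac12(1+2x)^2e^{-4x}$. The constant drops out on continuing to $\re s<0$, and the contribution to $C_1=\zeta(-3)/2$ is
\be
-\frac1{4\pi}\int_0^\infty dx\,x^2(1+2x)^2e^{-4x}=-\frac{7}{128\pi}\,.
\ee

For $-2<\re s<0$, an integration by parts brings the rest of $\zeta(s)/2$ to the form
\be
-\frac{s\sin(\pi s/2)}{\pi}\sum_{l\ge1}\nu\int_0^\infty dx\,x^{-s-1}\Lambda(\lambda_l)\,.
\ee
By Eq.~\eqref{lb}, $\Lambda(\lambda_l)=\frac12\bar\lambda_l^4\,[1+O(\nu^{-2})]$ uniformly in $x$. The leading term is proportional to $\nu^{-s-3}$, and its sum $\zeta_H(s+3,3/2)$ equals $-1$ at $s=-3$. The remainder converges for $\re s>-4$. Using $\int_0^\infty dz\,z^2(1+z^2)^{-6}=7\pi/512$, we arrive at the exact formula
\be
\label{C1s}
C_1^{\rm sphere}=-\frac{7}{128\pi}-b_\infty+\sum_{l\ge1}(b_l-b_\infty)\,,\qquad
b_l=\frac{3\nu}{\pi}\int_0^\infty dx\,x^2\Lambda(\lambda_l)\,,\qquad b_\infty=\frac{21}{16384}\,.
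\ee
The first two terms add up to $-0.018689\ldots$.

The series is bounded by means of Eq.~\eqref{lb}. We have $y^4/2\le\Lambda(y)\le y^4/2+y^6/[3(1-y^2)]$ and $\lambda_l\le\eta_l/(2\nu)$. Moreover, the integrals of $z^2(1+z^2)^{-9}$ and $z^2(1+z^2)^{-6}$ are in the ratio $429/896<1/2$. It follows that
\be
1-\frac1{\nu^2}\le\frac{b_l}{b_\infty}\le\eta_l^4\left[1+\frac{\eta_l^2}{3(4\nu^2-\eta_l^2)}\right].
\ee
The right side is less than $1.90$ for $l=1$ and less than $1.2207$ for $l=2$. Being a power series in $\nu^{-2}$ with positive coefficients, it is less than $1+1.38/\nu^2$ for all $l\ge2$. Since $\sum_{l\ge1}\nu^{-2}=\pi^2/2-4$, the series in Eq.~\eqref{C1s} lies between $-0.935\,b_\infty$ and $1.58\,b_\infty$. We conclude that
\be
\label{C1sb}
-0.0199<C_1^{\rm sphere}<-0.0166\,.
\ee
With $w=1/3$ and the known value $C_0=0.04618$~\cite{Boyer,MDS}, Eq.~\eqref{chiC} gives $0.119<\chi_{\rm sphere}<0.144$. The GUP correction is therefore repulsive, like the ordinary force. The scaling with $a^{-3}$ found in Ref.~\cite{Blasone} is confirmed, but the relative correction is more than $250$ times the one estimated there.

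To locate the value within this interval, one can use the next order of Eq.~\eqref{debye}, which yields $b_l-b_\infty\sim-255/(2^{21}\nu^2)$. Adopting this form for all $l$, an approximation whose error we have not bounded beyond Eq.~\eqref{C1sb}, we get $C_1\simeq-0.0188$ and
\be
\langle\Delta E\rangle\simeq0.04618\left\langle\frac{\hslash c}{a}\left[1+0.136\,\beta\Big(\frac{\hslash c}{E_p\,a}\Big)^2\right]\right\rangle.
\ee

\subsection{Casimir energy of a cylindrical shell}

For the infinite cylinder $\nu=|m|$, with $m\in\mathbb Z$. After an integration by parts, the zeta function per unit length of Ref.~\cite{LNB} reads
\be
\label{zc}
\zeta(s)=\frac{1}{\sqrt\pi\,\Gamma(\frac s2)\Gamma(\frac{1-s}2)}\int_0^\infty dx\,x^{-s}\Phi(x)\,,\qquad\Phi=-\sum_m\ln(1-\mu_m^2)\,,\qquad\mu_m=-\theta G_{|m|}\,.
\ee
By Eq.~\eqref{debye}, $\mu_m=\bar\mu_m+O(r^{-3})$ with $\bar\mu_m=x^2/(2r^3)$, so this series of positive terms converges. At the origin $\Phi$ diverges only logarithmically, because $1-\mu_0^2=4x^2G_0G_1$.

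For large $x$, the summand has an expansion in terms $r^{-2n}$, $n\ge1$, times polynomials in $v$. By Poisson summation, the sum of each term over $m$ equals the corresponding integral up to exponentially small corrections, while a remainder $O(r^{-2n})$ sums to $O(x^{1-2n})$. Hence $\Phi$ has an expansion in $x^{-1},x^{-3},\dots$. The integral in Eq.~\eqref{zc} converges for $0<\re s<1$, and its continuation has only simple poles, at $s=0,-2,\dots$. These are cancelled by $1/\Gamma(s/2)$, and (P) follows as before.

We again separate the quadratic part. Graf's addition theorem gives $\sum_m\mu_me^{im\phi}=x\rho K_1(x\rho)$. By Parseval's identity,
\be
\int_0^\infty dx\,x^{-s}\sum_m\mu_m^2=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\rho^{s-1}\int_0^\infty dy\,y^{2-s}K_1^2(y)
=\frac{\Gamma(s)}{\Gamma(\frac{1+s}2)^2}\int_0^\infty dy\,y^{2-s}K_1^2(y)\,.
\ee
This vanishes at $s=-1$, as is known~\cite{BD,KR}, and also at every other negative odd integer. The quadratic part thus contributes to no order in $\ell$. Setting $s=\epsilon-3$, we are left with
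\be
C_1^{\rm cylinder}=\frac{3}{8\pi}Z(0)\,,\qquad Z(\epsilon)=\sum_m\int_0^\infty dx\,x^{3-\epsilon}\Lambda(\mu_m)\,,
\ee
where $Z$ is to be continued from $1<\re\epsilon<4$.

To do so, we subtract $\frac12\bar\mu_m^4$ from $\Lambda(\mu_m)$ for $m\neq0$, and $\Lambda(\mu_*)$ from $\Lambda(\mu_0)$, with $\mu_*=(1+4x^2)^{-1/2}$. The differences are $O(r^{-6})$, so their contribution converges for $\re\epsilon>-1$. The subtracted terms are
\begin{align}
\sum_{m\ne0}\int_0^\infty dx\,x^{3-\epsilon}\,\frac{\bar\mu_m^4}{2}&=\frac{\zeta_R(\epsilon)}{32}\,B\Big(6-\frac\epsilon2,\frac\epsilon2\Big)=\frac1{32}\Big[-\frac1\epsilon+\frac{137}{120}-\ln2\pi\Big]+O(\epsilon)\,,\label{s1}\\
\int_0^\infty dx\,x^{3-\epsilon}\Lambda(\mu_*)&=\frac1{32}\Big[\frac1\epsilon+\ln2-\frac14\Big]+O(\epsilon)\,.\label{s2}
\end{align}
The second line follows from the elementary integral $\int_0^Xdx\,x^3\Lambda(\mu_*)=\frac1{32}(\ln2X-\frac14)+o(1)$. The poles cancel, as required by (P).

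The choice of $\mu_*$ is motivated by the identity
\be
\label{id}
\Lambda(\mu_0)-\Lambda(\mu_*)=\frac{\mu_0^2-\mu_*^2}{4x^2}+(R-1-\ln R)\,,\qquad R=\frac{1-\mu_0^2}{1-\mu_*^2}=(1+4x^2)\,G_0G_1\,.
\ee
The second term is non-negative, and the first can be integrated exactly. Indeed, from $G_0=\int_0^\infty dy\,J_0(xy)(4+y^2)^{-1/2}$ and the Laplace transform of $J_0$~\cite{GR}, we have
\be
\mu_0=\frac12\int_0^\infty dy\,\frac{J_0(xy)}{(1+y^2/4)^{3/2}}\,,\qquad\mu_*=\frac12\int_0^\infty dy\,J_0(xy)\,e^{-y/2}\,.
\ee
Since $\mu_0-\mu_*=O(x^{-3})$, Parseval's formula for Hankel transforms applies to the product of $\mu_0-\mu_*$ and $\mu_0+\mu_*$. It yields
\be
\label{pars}
\int_0^\infty dx\,x\,(\mu_0^2-\mu_*^2)=\frac14\int_0^\infty\frac{dy}{y}\left[\Big(1+\frac{y^2}4\Big)^{-3}-e^{-y}\right]=\frac14\Big(\gamma+\ln2-\frac34\Big)\,,
\ee
where $\gamma$ is Euler's constant. Collecting Eqs.~\eqref{s1}--\eqref{pars}, we obtain the exact formula
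\be
\label{C1c}
C_1^{\rm cylinder}=\frac{3}{8\pi}\left[\frac1{32}\Big(2\gamma+\ln\frac4\pi-\frac{73}{120}\Big)+e_0+2\sum_{m\ge1}e_m\right],
\ee
with
\be
e_0=\int_0^\infty dx\,x^3(R-1-\ln R)\ge0\,,\qquad e_m=\int_0^\infty dx\,x^3\Big[\Lambda(\mu_m)-\frac{\bar\mu_m^4}{2}\Big]\,.
\ee
The first term in the square bracket of Eq.~\eqref{C1c} equals $0.024614\ldots$.

It remains to bound $e_m$ from below. By convexity, $\Lambda(\mu_m)\ge\frac12\mu_m^4\ge\frac12\bar\mu_m^4+2\bar\mu_m^3(\mu_m-\bar\mu_m)$. Here $x^3\bar\mu_m^3=v^{9/2}/8$ and $\mu_m-\bar\mu_m=-\theta\,[G_m-1/(2r)]$. We integrate by parts, with vanishing boundary terms, and note that $(xv^{9/2})'=v^{9/2}(10-9v)\ge0$. Since Eq.~\eqref{Gb} gives $G_m-1/(2r)\ge-1/(20r^3)$, the substitution $\xi=x/r$ leads to
\be
e_m\ge\frac14\int_0^\infty dx\,v^{9/2}(10-9v)\Big(G_m-\frac1{2r}\Big)\ge-\frac1{80m^2}\int_0^1d\xi\,\xi^9(10-9\xi^2)=-\frac1{320m^2}\,.
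\ee
Thus $2\sum_{m\ge1}e_m\ge-\pi^2/960=-0.010280\ldots$, and
\be
\label{C1cb}
C_1^{\rm cylinder}>0.0017\,.
\ee
With $w=1/3$ and $C_0=-0.01356$~\cite{DM}, we obtain $\chi_{\rm cylinder}>0.041$. The GUP correction is attractive, again like the ordinary force, and its relative size is more than four times the heuristic one. This completes the derivation of Eq.~\eqref{main}.

As for the sphere, we add an estimate, which plays no role in the bound. At $x=\frac14,\frac12,1,2,4,8$, the function $10^3x^4(R-1-\ln R)$ takes the values $0.01$, $0.90$, $4.65$, $2.64$, $0.18$, $0.01$. The trapezoidal rule in $\ln x$, applied by hand, gives $e_0\simeq0.0058$. Equation~\eqref{debye} gives $e_m\sim1/(3584m^2)$, which suggests that the series in Eq.~\eqref{C1c} contributes no more than about $0.001$. Hence $C_1\simeq0.0037$, and the energy per unit length is
\be
\langle\Delta E\rangle\simeq-0.01356\left\langle\frac{\hslash c}{a^2}\left[1+0.09\,\beta\Big(\frac{\hslash c}{E_p\,a}\Big)^2\right]\right\rangle.
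\ee

\section{Discussion and Conclusions}
\label{concl}

We have derived the Casimir energy of conducting shells from the mode sum of minimal length QED. Equation~\eqref{master} gives the averaged energy to all orders in $\ell$, with no fitted parameter. The first correction is given by Eq.~\eqref{C1s} for the sphere and by Eq.~\eqref{C1c} for the cylinder, and in both cases its sign is established analytically. For the plates, Eq.~\eqref{exact} is exact in $\ell$ and corrects the coefficient in the literature. Table~\ref{tab} compares these results with the earlier ones.

\begin{table}[h]
\caption{The coefficient $\chi$ of Eq.~\eqref{chi} for the commutator~\eqref{gup}.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
 & Heuristic~\cite{Blasone} & Earlier QFT~\cite{FP} & Derived here & Approximate value & GUP term\\
\hline
Plates & $0.04$ & $2\pi^2/3$ & $2\pi^2/21$ & $0.94$ & attractive\\
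Sphere & $0.0004$ & none & $0.119<\chi<0.144$ & $0.136$ & repulsive\\
Cylinder & $0.01$ & none & $\chi>0.041$ & $0.09$ & attractive
\end{tabular}
\end{ruledtabular}
\end{table}

The model enters $\chi$ only through the factor $w$. For any other isotropic deformation of the form~\eqref{E}, our values of $\chi$ are simply multiplied by $3w$. The ratios $\chi_{\rm sphere}/\chi_{\rm plates}\simeq0.14$ and $\chi_{\rm cylinder}/\chi_{\rm plates}\simeq0.10$ are therefore common to all such models with $w\neq0$.

Let us finally state the limits of the analysis. We have adopted the quantization of Refs.~\cite{FP,Blasone} and treated the walls as ideal conductors. A scheme that deforms the boundary conditions themselves could add surface terms. The expansion~\eqref{master} is asymptotic, and the constant in its remainder depends on $\sigma$. For the cylinder we have proved a lower bound only, although Eq.~\eqref{C1c} is convergent and can be evaluated to any accuracy. For $\beta\sim1$ the corrections are far too small to be measured. Natural extensions are finite temperature and other dimensions. In an even number of space dimensions the parity argument of Section~\ref{general} no longer removes the poles of $\zeta$ at negative odd integers, and logarithms of $\ell/a$ may appear.

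\end{document}
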